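\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{defn}[equation]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bp}{\bar\partial}

\begin{document}

\title[Projective planes of small degree]{Projective planes defined by polynomials of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every projective plane of prime power order $q$ is described by a polynomial
$T(m,x,y)$ over $\F_q$, the operation of a planar ternary ring. We study the
planes for which $T$ has degree at most $(q/2)^{1/4}$, assuming nothing about
their collineations. If the ternary ring has an identity, we show that
$T=mx+y$. Without assuming an identity, we determine all such $T$ whose degree
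in $x$ is coprime to $q$: the plane is Desarguesian, a Coulter--Matthews plane,
or the dual of a Dempwolff--M\"uller plane. In particular, the conjecture that
planes of prime order are Desarguesian holds in this range of degrees.
\end{abstract}

\maketitle

\section{Introduction}

Let $\F_q$ be the field with $q=p^r$ elements, where $p$ is prime. By a
\textit{ternary polynomial} we mean a polynomial $T\in\F_q[m,x,y]$, of degree
less than $q$ in each variable, whose values on $\F_q$ satisfy the following
conditions:
\begin{itemize}
\item $T(m,0,y)=T(0,x,y)=y$;
\item for all $m$ and $x$, the map $y\mapsto T(m,x,y)$ is a bijection;
\item if $m_1\ne m_2$ then $T(m_1,x,y_1)=T(m_2,x,y_2)$ has exactly one solution
$x$, for any $y_1$ and $y_2$.
\end{itemize}
The graphs of the functions $x\mapsto T(m,x,y)$, together with the vertical
lines, then form an affine plane on $\F_q^2$, and hence determine a projective
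plane. We call $T$ \textit{unital} if also $T(1,x,0)=x$ and $T(m,1,0)=m$. By
Hall's coordinatization \cite{Hall}, every projective plane of order $q$ comes
from a unital ternary polynomial. Coulter \cite{Cou} began the study of the
possible forms of these polynomials. A long-standing conjecture says that when
$q$ is prime they all define the Desarguesian plane.

We ask which planes can be defined by a ternary polynomial whose total degree
is small compared to $q$. For unital polynomials we give the answer in every
characteristic:

\begin{thm}\label{unital}
If $T$ is a unital ternary polynomial over $\F_q$ of total degree $d$, and
$q\ge 2d^4$, then $T=mx+y$.
\end{thm}

Introducing an identity can raise the degree enormously, so one should also
consider ternary polynomials which are not unital. Here other planes appear.
Each of the following polynomials $\Phi$ yields a ternary polynomial
$y+\Phi(m,x)-\Phi(m,0)-\Phi(0,x)$:
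\begin{align}
\Phi&=mx; \label{des}\\
\Phi&=(m+x)^{(3^s+1)/2}, &&\text{if $p=3$, $\;1<s<r$ and $\gcd(s,2r)=1$;} \label{cm}\\
\Phi&=\sum_{i=0}^{s-1}m^{2^i}x^{2^s+1-2^{i+1}}, &&\text{if $p=2$, $\;1<s<r$ and $\gcd(s,2r)=1$.} \label{dm}
\end{align}
The first gives the Desarguesian plane, and the second gives the planes of
Coulter and Matthews \cite{CoM}. The third becomes the prequasifield
multiplication of Dempwolff and M\"uller \cite{DM} when $x^{-2}$ is taken as a
new variable, so it gives the duals of their translation planes. (See
\cite[\S4.1]{Wu} for the formula. It is stated there for odd $r$, and we use
the same name for all $r$.) Our main result characterizes these three families.

\begin{thm}\label{main}
Let $T$ be a ternary polynomial over $\F_q$ of total degree $d$, where
$q\ge 2d^4$ and $p\nmid\deg_xT$. Then
\[
T=y+\lambda\,\Phi\bigl(M(m),X(x)\bigr)+\phi(m)+\psi(x),
\]
where $\Phi$ is one of \eqref{des}--\eqref{dm}, $\lambda\in\F_q^*$, and
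$M,X,\phi,\psi$ are polynomials over $\F_q$ such that $M$ and $X$ permute
$\F_q$.
\end{thm}

The map $(x,z)\mapsto\bigl(X(x),(z-\psi(x))/\lambda\bigr)$ is then an
isomorphism from the plane of $T$ to the plane of $\Phi$. If $q=p$ then
$0<\deg_xT<p$, and only \eqref{des} is available. Thus we obtain the prime
order conjecture for planes of small degree:

\begin{cor}\label{prime}
A projective plane of prime order $p$ which is defined by a ternary polynomial
of total degree at most $(p/2)^{1/4}$, unital or not, is Desarguesian.
\end{cor}

We do not prove the conjecture without a bound on the degree. Nor do we
classify the non-unital $T$ with $p\mid\deg_xT$, although
Proposition~\ref{cartesian} shows that these too have the form $y+A(m,x)$.
Further planes do occur in that case, such as the twisted field planes given by
$y+m^px+mx^p$ for odd $p$ and odd $r>1$.

The earlier classifications closest to ours assume a large group of
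collineations. Planes of prime order arising from planar functions are
Desarguesian \cite{Gl,Hi,RS}, and Low and Schmidt \cite{LS} recently proved the
same for planes of order $n$ with an abelian collineation group of order
$n(n-1)$. Planar monomials of small degree were classified by Leducq \cite{Le}
and Zieve \cite{Z}, and Caullery, Schmidt and Zhou \cite{CSZ} obtained partial
results for planar polynomials. In our notation these last three papers concern
$T=y+F(m+x)-F(m)-F(x)$, which involves a single univariate polynomial $F$.
When $q$ is prime and $T$ is already known to have the form $y+A(m,x)$,
Theorem~\ref{unital} follows from Cohen's proof of the Chowla--Zassenhaus
conjecture \cite{Coh}; see also \cite{CMS}. As far as we know, planes of small
degree have not been classified before without a hypothesis of this kind.

Our proof has two parts. First we degenerate a Latin square along an edge of
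its Newton polygon, which shows that $T=y+A(m,x)$. Then we study the
differences $A(m,x)-A(\bar m,x)$. As in \cite{Coh,CMS,Z}, we write these as
polynomials in a Dickson polynomial and compare coefficients. From \cite{Z} we
also take the use of Lucas's theorem in Lemma~\ref{lucas}. The new difficulty
is that the Dickson polynomial moves with $m$ and $\bar m$ in an unknown way.
We determine how it moves from the vanishing of the mixed partial derivative of
$A(m,x)-A(\bar m,x)$.

Section 2 collects the background we need. Theorem~\ref{unital} is proved in
Section 3, and Theorem~\ref{main} in Section 4.


\section{Background results}

We start with Dickson polynomials, for which our reference is \cite{LMT}. The
Dickson polynomials $D_k,E_k\in\mathbb{Z}[x,a]$ of the first and second kinds
are defined by
\[
D_k(u+v,uv)=u^k+v^k,\qquad E_k(u+v,uv)=\frac{u^{k+1}-v^{k+1}}{u-v}.
\]
For $k\ge1$ both are monic of degree $k$ in $x$, and involve only powers of $x$
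having the same parity as $k$. They begin $D_k=x^k-kax^{k-2}+\cdots$ and
$E_k=x^k-(k-1)ax^{k-2}+\cdots$. A prime will always denote the derivative with
respect to $x$. The definitions, together with the generating function
$\sum E_kt^k=(1-xt+at^2)^{-1}$, give the following identities for $k\ge2$:
\begin{equation}\label{ids}
\begin{aligned}
D_k&=E_k-aE_{k-2}, & D_k'&=kE_{k-1}, & \frac{\partial D_k}{\partial a}&=-kE_{k-2},\\
xD_k&=D_{k+1}+aD_{k-1}, & E_k'&=kE_{k-1}+aE_{k-2}', & \frac{\partial E_k}{\partial a}&=-E_{k-1}'.
\end{aligned}
\end{equation}

\begin{defn}
Let $F$ be a polynomial of degree $n\ge3$ over a field of characteristic $p$,
where $p\nmid n$. The \textit{parameters} of $F$ are the unique elements $b,a$
for which
\[
F=c_0+\sum_{k=1}^nc_kD_k(x-b,a)\qquad\text{with } c_{n-1}=c_{n-2}=0.
\]
\end{defn}

The parameters are determined by the three leading coefficients of $F$. Since
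$D_{j\ell}(x,a)=D_j(D_\ell(x,a),a^\ell)$, the polynomials in $D_\ell$ are the
linear combinations of $1$ and the $D_{j\ell}$. Hence, for $\ell\ge3$, the
polynomial $F$ is a polynomial in $D_\ell(x-b,a)$ if and only if $b,a$ are its
parameters and $c_k=0$ whenever $\ell\nmid k$.

\begin{prop}\label{schur}
Let $F\in\F_q[x]$ permute $\F_q$, and suppose that its degree $n$ satisfies
$1<n\le q^{1/4}$ and $p\nmid n$. Then $n$ is odd and
$F\in\F_q[D_\ell(x-b,a)]$ for some $a,b\in\F_q$ and some odd prime $\ell$, where
$\ell\ge5$ if $a\ne0$.
\end{prop}

\begin{remark}
This combines two known facts, stated in this form in \cite[\S2]{Z}; see also
\cite{Mu}. Weil's bound shows that $F$ is exceptional, and an indecomposable
exceptional polynomial of degree coprime to $q$ is, up to linear changes, either
$x^\ell$ with $\ell\nmid q-1$ or $D_\ell(x,a)$ with $\ell\nmid q^2-1$, for a
prime $\ell$. We will also use Dickson's criterion: for $a\in\F_q^*$, the
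polynomial $D_n(x,a)$ permutes $\F_q$ if and only if $\gcd(n,q^2-1)=1$.
\end{remark}

The next result is due to Lenstra \cite[Thm.~1]{GTZ}.

\begin{prop}\label{lenstra}
Let $\mathcal X\to\mathcal Y$ be a finite, generically \'etale morphism of
normal, geometrically irreducible varieties over $\F_q$. If the diagonal is the
only geometrically irreducible component of
$\mathcal X\times_{\mathcal Y}\mathcal X$ defined over $\F_q$, then
$\mathcal X(\F_q)\to\mathcal Y(\F_q)$ is bijective.
\end{prop}

\begin{lemma}\label{points}
An absolutely irreducible polynomial $H\in\F_q[x_1,x_2,x_3]$ of degree $e<d$,
where $q\ge2d^4$, has more than $2eq$ zeros in $\F_q^3$.
\end{lemma}

\begin{proof}
This is clear if $e=1$, so let $e\ge2$. Consider the $q^7$ substitutions
\[
H(u+\nu_1,\ \omega_2u+\eta_2v+\nu_2,\ \omega_3u+\eta_3v+\nu_3),
\qquad \nu_i,\omega_i,\eta_i\in\F_q.
\]
By Kaltofen's effective Bertini theorem, in the form \cite[Cor.~3.2]{CaM}, at
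most $(3e^4-4e^3+5e^2)q^6/2<3q^7/4$ of these fail to be absolutely irreducible
in $\F_q[u,v]$. By Weil's bound, each of the others has at least
$q-(e-1)(e-2)\sqrt q-e-1>q/4$ zeros. Each point of $\F_q^3$ arises from exactly
$q^6$ choices of a substitution and a pair $(u,v)$. So $H$ has more than
$q^2/16>2eq$ zeros.
\end{proof}

For a power $\sigma>1$ of $p$, put
\[
\Phi_\sigma(\mu,x):=
\begin{cases}
(x+\mu)^{(\sigma+1)/2}&\text{if $p$ is odd,}\\
\sum_{2^i<\sigma}\mu^{2^i}x^{\sigma+1-2^{i+1}}&\text{if $p=2$.}
\end{cases}
\]
The following identities are known. Together with Dickson's criterion, they
show that \eqref{cm} and \eqref{dm} define planes.

\begin{lemma}\label{phi}
Writing $\delta:=\mu-\bar\mu$, we have
\[
\Phi_\sigma(\mu,x)-\Phi_\sigma(\bar\mu,x)=
\begin{cases}
\frac\delta2\,D_{(\sigma-1)/2}\bigl(x+\frac{\mu+\bar\mu}2,\frac{\delta^2}{16}\bigr)&\text{if $p$ is odd,}\\
\delta\,D_{\sigma-1}(x,\delta)&\text{if $p=2$.}
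\end{cases}
\]
\end{lemma}

\begin{proof}
For odd $p$, write $x+\mu=(U+V)^2$ and $x+\bar\mu=(U-V)^2$. Then $UV=\delta/4$
and $U^2+V^2=x+(\mu+\bar\mu)/2$, and the left side is $2(U^\sigma V+UV^\sigma)$.
For $p=2$ the left side is $\Phi_\sigma(\delta,x)$. Write $x=U+V$ and
$\delta=UV$, so that $\delta/x^2=w+w^2$ with $w:=U/x$. The sum then telescopes
to $x^{\sigma+1}(w+w^\sigma)=U^\sigma V+UV^\sigma$.
\end{proof}

Our last lemma is a variant of an argument in \cite[\S3]{Z}.

\begin{lemma}\label{lucas}
Let $K$ be a field of characteristic $p$, let $a$ be transcendental over $K$,
and let $\ell\ne p$ be an odd prime. Suppose that $G\in K[z]$ is a linear
combination, over some extension of $K(a)$, of polynomials $D_j(z,a)$ with
$j\equiv\pm1\pmod\ell$. Then the degree of each term of $G$ is a power of $p$.
\end{lemma}

\begin{proof}
Write $G=\sum G_Nz^N$. The coefficient of $u^e$ in $G(u+a/u)$ is
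$\sum_iG_{e+2i}\binom{e+2i}{i}a^i$, and it vanishes unless
$e\equiv\pm1\pmod\ell$. Fix $N$ with $G_N\ne0$. Since $a$ is transcendental,
$N-2i\equiv\pm1\pmod\ell$ whenever $p\nmid\binom Ni$. Taking $i=0$ gives
$N\equiv\epsilon$ with $\epsilon=\pm1$, so $N>0$ and every such $i$ is congruent
to $0$ or $\epsilon$. If $N$ is not a power of $p$, then by Lucas's theorem
there are powers $\sigma,\tau$ of $p$ such that $p\nmid\binom Ni$ for each
$i\in\{\sigma,\tau,\sigma+\tau\}$. Then $\sigma\equiv\tau\equiv\epsilon$, so
$\sigma+\tau$ is congruent to neither $0$ nor $\epsilon$, a contradiction.
\end{proof}


\section{Proof of Theorem~\ref{unital}}

Throughout this section we assume that $q\ge2d^4$. We first show that the
permutation property survives in limits.

\begin{lemma}\label{limit}
Let $f\in\F_q[x,y]$ have total degree at most $d$, and suppose that $f(c,y)$
permutes $\F_q$ for all $c\in\F_q\setminus\{c_0\}$. Let
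$\alpha,\beta,\xi\in\F_q(\tau)^*$ with $\xi$ nonconstant, and suppose that
$P(\tau,y):=\alpha f(\xi,\beta y)$ lies in $\F_q[\tau,y]$. If $P(0,y)$ is
nonconstant then it permutes $\F_q$.
\end{lemma}

\begin{proof}
Suppose that $f(x,y_1)-f(x,y_2)$ has an absolutely irreducible factor $H$ over
$\F_q$ which is not a scalar multiple of $y_1-y_2$ or $x-c_0$. Its degree $e$ is
less than $d$. Its zeros in $\F_q^3$ lie on the planes $y_1=y_2$ and $x=c_0$,
and each plane contains at most $eq$ of them. This contradicts
Lemma~\ref{points}, so there is no such $H$.

Write $P=Q(\tau,y^{p^j})$ where $\partial Q(\tau,w)/\partial w\ne0$. Let
$\mathcal Y$ be the affine plane with coordinates $\tau,z$, and let $\mathcal X$
be its normalization in $\F_q(\tau,w)$, where $z=Q(\tau,w)$. We claim that
Proposition~\ref{lenstra} applies. A finite surjection from a normal surface to
a smooth surface is flat, so every component of
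$\mathcal X\times_{\mathcal Y}\mathcal X$ dominates $\mathcal Y$. A nondiagonal
geometrically irreducible component defined over $\F_q$ would therefore give
distinct roots $w_1,w_2$ of $Q(\tau,w)-z$ such that $\F_q$ is algebraically
closed in $\F_q(\tau,w_1,w_2)$. It remains so in the purely inseparable
extension generated by $y_i:=\beta w_i^{1/p^j}$ for $i=1,2$. The irreducible
relation among $\xi,y_1,y_2$ would then be a factor $H$ of the kind excluded
above. This proves the claim.

The map $(\tau,w)\mapsto(\tau,Q(\tau,w))$ is quasi-finite on an open set
containing the line $\tau=0$. By Zariski's main theorem, this open set embeds
in $\mathcal X$ over $\mathcal Y$. Hence $Q(0,w)$ is injective on $\F_q$, and
so is $P(0,y)$.
\end{proof}

\begin{lemma}\label{latin}
Let $f\in\F_q[x,y]$ have total degree at most $d$ and satisfy $f(0,y)=y$.
Suppose that $f(c,y)$ permutes $\F_q$ for all but at most one $c\in\F_q$, and
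that the same is true of $f(x,c)$. Then $\deg_yf=1$.
\end{lemma}

\begin{proof}
Suppose that $\deg_yf>1$. Let $t/s$, written in lowest terms with $s,t>0$, be
the maximum of $(j-1)/i$ over the monomials $x^iy^j$ of $f$ with $i>0$. Then
$\tau^sf(\tau^tx,\tau^{-s}y)$ is a polynomial in $\tau,x,y$, and its value at
$\tau=0$ is $yF(x^sy^t)$ for a nonconstant polynomial $F$ with $F(0)=1$.

Set $y=1$ and apply Lemma~\ref{limit} with the two variables interchanged. We
find that $F(x^s)$ permutes $\F_q$, so $F(c^s)=0$ for some $c\in\F_q^*$. Now
set $x=c$ and apply Lemma~\ref{limit} again. We find that $yF(c^sy^t)$ permutes
$\F_q$. But this polynomial vanishes at both $0$ and $1$.
\end{proof}

\begin{prop}\label{cartesian}
Every ternary polynomial over $\F_q$ of total degree at most $d$ has the form
$y+A(m,x)$.
\end{prop}

\begin{proof}
Fix $c\in\F_q^*$ and put $f(x,y):=T(c,x,y)$. Then $f$ is bijective in $y$ for
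each $x$. It is also bijective in $x$ for each $y$, as we see by taking $m_1=c$
and $m_2=0$ in the definition of a ternary polynomial. By Lemma~\ref{latin} we
have $f=\alpha(x)y+\beta(x)$, where $\alpha(0)=1$. If
$\alpha(x_1)\ne\alpha(x_2)$ with $x_i\in\F_q$, then some $y\in\F_q$ satisfies
$f(x_1,y)=f(x_2,y)$, which is impossible. Hence $T(m,x,y)=y+T(m,x,0)$ on
$\F_q^3$, the case $m=0$ being trivial. Since $d<q$, this is an identity of
polynomials.
\end{proof}

For $T=y+A(m,x)$, the definition of a ternary polynomial says that
$A(m,0)=A(0,x)=0$ and that
\begin{equation}\label{diff}
A(c_1,x)-A(c_2,x)\ \text{ permutes $\F_q$ for all distinct } c_1,c_2\in\F_q.
\end{equation}
In particular, $A(c,x)$ and $A(m,c)$ permute $\F_q$ for every $c\in\F_q^*$. If
$T$ is unital then Lemma~\ref{latin} applies to $f(x,y):=A(1+x,y)$, so that
$A=\mu(m)x$ for some polynomial $\mu$. Since $A(m,1)=m$, we obtain $T=mx+y$.
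This proves Theorem~\ref{unital}.


\section{Proof of Theorem~\ref{main}}

Call a polynomial \textit{separated} if it has the form $\phi(m)+\psi(x)$. Let
$\bar m$ be a new indeterminate, put $L:=\F_q(m,\bar m)$, and let a bar denote
the automorphism of $L$ which interchanges $m$ and $\bar m$. An element of $L$
is \textit{symmetric} if this automorphism fixes it. We will often use the fact
that a symmetric element which is algebraic over $\F_q(m)$ lies in $\F_q$. For
$C\in\F_q[m,x]$, write $\Delta C:=C(m,x)-C(\bar m,x)$.

By Proposition~\ref{cartesian}, it suffices to prove the following assertion.
\textit{Let $A\in\F_q[m,x]$ have degree at most $d$ in each variable, where
$q\ge2d^4$. If $A$ satisfies \eqref{diff} and $n:=\deg_x\Delta A$ is coprime to
$p$, then $A$ is the sum of a separated polynomial and a polynomial
$\lambda\Phi(M(m),X(x))$ as in Theorem~\ref{main}.}

We may assume that $A(m,0)=A(0,x)=0$. If $A=A_1(m^p,x)$, or if $A=A_1(m,h(x))$
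with $\deg h>1$, then the inner polynomial permutes $\F_q$ and $A_1$ satisfies
the same hypotheses. So, by induction on $\deg_mA+\deg_xA$, we may assume that
$A$ has neither of these forms. Let $\mu(m)$ be the coefficient of $x^n$ in
$A$, and put
\[
f:=\Delta A,\qquad \delta:=\mu-\bar\mu.
\]
If $n=1$ then $A=\mu(m)x$ and $\mu$ permutes $\F_q$, which is case \eqref{des}.
From now on let $n>1$.

\subsection{The Dickson factor}
Proposition~\ref{schur} applies to each specialization of $f$ at a point of
$\F_q^2$ where $\delta\ne0$. In particular $n$ is odd. Let $b,a\in L$ be the
parameters of $f$. They are symmetric, and
\[
f=c_0+\sum_{k=1}^nc_kD_k(x-b,a),\qquad c_n=\delta.
\]

We claim that there is a prime $\ell\mid n$ such that $c_k=0$ whenever
$\ell\nmid k$, and such that $\ell\ge5$ if $a\ne0$. Otherwise, for each prime
$\ell\mid n$ we can choose a nonzero element $w_\ell$ which is either
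$c_k/\delta$ for some $k$ with $\ell\nmid k$, or (only if $\ell=3$) is $a$. Each
$w_\ell$ is a polynomial of degree at most $n$ in the coefficients of
$f/\delta$. Thus $\delta\prod_\ell(\delta^nw_\ell)$ is a nonzero polynomial of
degree at most $d+d^3<q$ in each of $m$ and $\bar m$. Specializing at a point
of $\F_q^2$ where it does not vanish contradicts Proposition~\ref{schur}. This
proves the claim.

Fix such an $\ell$, and a primitive $\ell$-th root of unity $\zeta$. Then $f$
is a polynomial in $h:=D_\ell(x-b,a)$. If $a,b\in\F_q$, then setting $\bar m=0$
gives $A=A_1(m,h(x))$, which we have excluded. Hence
\begin{equation}\label{moving}
\text{$a$ and $b$ are not both algebraic over $\F_q(m)$.}
\end{equation}

Let $\partial:=\partial/\partial m$ and $g:=\partial A=\partial f$. Then
$g\in\F_q(m)[x]$, and $g$ is nonconstant in $x$ because $A(m,0)=0$ and
$A\notin\F_q[m^p,x]$. By \eqref{ids},
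\begin{equation}\label{first}
g=\partial c_0+\sum_{\ell\mid k}\Bigl(\partial c_k\,D_k
-kc_k\bigl(\partial b\,E_{k-1}+\partial a\,E_{k-2}\bigr)\Bigr).
\end{equation}
Here and below the sums are over positive $k$, and Dickson polynomials written
without arguments are evaluated at $(x-b,a)$.

Suppose that $\partial a=\partial b=0$. Then $g$ is a nonconstant polynomial in
$h$, so over an algebraic closure of $L$ it has a monic factor $h-c$. The
coefficients of this factor are algebraic over $\F_q(m)$, and hence so are its
parameters, contrary to \eqref{moving}. Thus
\begin{equation}\label{nonzero}
(\partial a,\partial b)\ne(0,0).
\end{equation}
The coefficients of $E_n,E_{n-1},E_{n-2}$ in $g$ are $\partial\mu$,
$-n\delta\,\partial b$ and $-a\,\partial\mu-n\delta\,\partial a$. Therefore
$\deg g\ge n-2$, and $\deg g\ge n-1$ if $a=0$.

Consider the valuation of $L$ given by the order of vanishing along
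$\bar m=m$, and extend it to an algebraic closure of $L$. The polynomial
$f/(m-\bar m)$ is integral and reduces to $g$, so it has exactly $\deg g$
integral roots, counted with multiplicity. It is also a constant times a
product of polynomials
\[
h-c=\prod_{j=0}^{\ell-1}(x-b-\zeta^ju-\zeta^{-j}v),
\qquad uv=a,\quad u^\ell+v^\ell=c,
\]
where we take $v=0$ if $a=0$. If $a\ne0$ then each such product has at least
$\ell-2\ge3$ integral roots, and if $a=0$ then it has at least $\ell-1\ge2$.
In both cases a Vandermonde determinant shows that $b,u,v$ are integral. It
follows that $a$ and $b$ are integral and that $\deg g=n$, so
$\partial\mu\ne0$. Let $a_0,b_0\in\F_q(m)$ be the values of $a,b$ at
$\bar m=m$. Reducing the expansion of $f/(m-\bar m)$, we see that
\begin{equation}\label{diagonal}
g\in\F_q(m)[D_\ell(x-b_0,a_0)].
\end{equation}

Note that $g'\ne0$, since $p\nmid n$. If $a=0$ then \eqref{first} gives
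$g'(b)=0$, contrary to \eqref{moving}. Therefore $a\ne0$ and $\ell\ge5$.

From now on we divide $\partial$ by $d\mu/dm$, so that $\partial\mu=1$ and
$g=\partial A$ is monic. Let $\bp$ be the corresponding derivation with respect
to $\bar m$. Put $B:=b-b_0$ and $\nu:=(n-1)/2$. By \eqref{diagonal}, the
polynomial $g-D_n(x-b_0,a_0)$ has degree at most $n-5$. Comparing the
coefficients of $(x-b)^{n-1}$, $(x-b)^{n-2}$ and $(x-b)^{n-3}$ in \eqref{first}
gives
\begin{gather}
\delta\,\partial b=-B,\qquad \delta\,\partial a=a_0-a-\nu B^2, \label{top}\\
B\Bigl(\tbinom n3B^2+n(n-2)(a-a_0)\Bigr)=0. \label{third}
\end{gather}
In particular, the conditions $\partial b=0$, $B=0$ and $b\in\F_q$ are
equivalent.

We next determine $a$ and $b$. We are free to replace $A(m,x)$ by
$\alpha^{-n}A(m,\alpha x+\beta)$ with $\alpha\in\F_q^*$ and $\beta\in\F_q$,
which does not change $\mu$. We will show that after such a replacement
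\begin{equation}\label{shape}
(b,a)=
\begin{cases}
\bigl(-\frac{\mu+\bar\mu}2,\frac{\delta^2}{16}\bigr)&\text{if $p$ is odd,}\\
(0,\delta)&\text{if $p=2$.}
\end{cases}
\end{equation}

\subsection{The parameters in odd characteristic}
Suppose that $p$ is odd, and put
\[
R:=a\,\partial b\,\bp b+\partial a\,\bp a,\qquad
S:=\partial b\,\bp a+\partial a\,\bp b.
\]
Let $W$ be the $L$-span of the $E_i$ with $i\equiv0,-1,-2\pmod\ell$. Apply
$\bp$ to \eqref{first}. Since $\bp g=0$, the identities \eqref{ids} yield
\begin{equation}\label{second}
\sum_{\ell\mid k}kc_k\bigl(S\,E_{k-2}'+R\,E_{k-3}'\bigr)\in W.
\end{equation}
They also give $E_k'=\sum_{0\le2j<k}(k-2j)a^jE_{k-1-2j}$.

We claim that $R=S=0$. The coefficients of $E_{n-3}$ and $E_{n-4}$ in
\eqref{second} show that
\[
(n-2)S=(n-3)R=0.
\]
If $\ell\ge7$ then the coefficients of $E_{n-5}$ and $E_{n-6}$ show that
$(n-4)S=(n-5)R=0$, and the claim follows. So we may assume that $\ell=5$ and
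$p\mid(n-2)(n-3)$.

If $p\ge7$ then $n\ge15$, and the coefficients of $E_{n-8}$ and $E_{n-9}$ give
\begin{align*}
(n-7)\bigl(n\delta a^2R+(n-5)c_{n-5}S\bigr)&=0,\\
(n-8)\bigl(n\delta a^3S+(n-5)c_{n-5}R\bigr)&=0.
\end{align*}
When $p\mid n-2$ we have $R=0$, and the second equation gives $S=0$. When
$p\mid n-3$ we have $S=0$, and the first equation gives $R=0$.

Since $p\ne\ell$, the remaining case is $p=3$ and $n\equiv2\pmod3$. Here $R=0$.
Suppose that $S\ne0$, so that $B\ne0$. Then \eqref{third} gives
$3\mid\binom n3$, whence $n\equiv2\pmod9$. By \eqref{first}, the coefficients of
$E_{n-4}$ and $E_{n-6}$ in $g$ are zero, the latter because $3\mid n-5$. We
compute them in another way. Substitute $x-b=t^{-1}+at$, and write
$x-b_0=w/t+a_0t/w$ with
\[
w=1+Bt+(a-a_0)t^2+\cdots\in L[[t]].
\]
By \eqref{diagonal}, there is some $\gamma\in\F_q(m)$ such that, for $i\le6$,
the coefficient of $E_{n-i}$ in $g$ equals the coefficient of $t^i$ in
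$(1-at^2)(w^n+\gamma t^5w^{n-5})$. The term involving $\gamma$ contributes
nothing for $i=4$ or $i=6$. Moreover $w^n\equiv w^2\pmod{t^9}$ and
$w^{-2}\equiv w\pmod{t^3}$, while
\[
w^2=(1+Bt+at^2)^2-2a_0t^2-a_0^2t^4w^{-2}.
\]
So the two coefficients are $-(a-a_0)^2-aB^2$ and $a_0^3-a^3$. Their vanishing
gives $aB^2=0$, a contradiction. This proves the claim.

If $\partial b=0$ then $R=0$ gives $\partial a=0$, because $\bp a$ is the
conjugate of $\partial a$. This contradicts \eqref{nonzero}. So $B\ne0$, and we
may put $\rho:=\partial a/\partial b$. The equations $S=0$ and $R=0$ say that
$\bar\rho=-\rho$ and $a=\rho^2$. Hence $\rho$ is integral along $\bar m=m$ and
vanishes there, so $a_0=0$. Now \eqref{top} gives
\[
\rho^2-\rho B+\nu B^2=0.
\]
Thus $\rho/B$ is algebraic over $\F_q$, so it lies in $\F_q^*$. It follows that
$\bar B=-B$, or equivalently $2b=b_0+\bar b_0$. By \eqref{top} we then have
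$\partial b_0=(b_0-\bar b_0)/\delta$. This is a nonzero symmetric element of
$\F_q(m)$, so $b_0$ is a polynomial of degree one in $\mu$ over $\F_q$. After a
replacement of $A$ as above we may assume that $b_0=-\mu$. Then
$b=-(\mu+\bar\mu)/2$ and $\rho=\kappa\delta$ with $\kappa\in\F_q^*$. Finally,
$\partial a=\rho\,\partial b$ gives $\kappa=-1/4$. This proves \eqref{shape}
for odd $p$.

\subsection{The parameters in characteristic two}
Suppose that $p=2$. Since $\binom n3\equiv\nu\pmod2$, equations \eqref{top} and
\eqref{third} give $\partial b\,\partial a=0$. If $\partial a=0$ then
differentiating \eqref{first} with respect to $x$ gives
\[
g'=\sum_{\ell\mid k,\ k\text{ odd}}\partial c_k\,E_{k-1},
\]
which is divisible by $E_{\ell-1}$. Then $b+(\zeta^j+\zeta^{-j})\sqrt a$ is a
root of $g'$ for $j=1$ and $j=2$. Since $\ell\ge5$, this contradicts
\eqref{moving}. Therefore $\partial b=0$, and we may assume that $b=0$. By
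\eqref{moving}, $a$ is transcendental over $\F_q(m)$.

In characteristic two we have $xE_{k-2}=D_{k-1}$. So \eqref{first} expresses
$xg$ as a linear combination of the $D_j$ with $j\equiv\pm1\pmod\ell$. By
Lemma~\ref{lucas}, every term of $xg$ has degree a power of $2$. Thus $n+1$ is
a power of $2$, necessarily at least $8$, and the coefficient $a_0$ of
$x^{n-2}$ in $g$ is zero.

By Lemma~\ref{phi} we have $D_n(x,a)=x^n+ax^{n-2}+a^3x^{n-6}+\cdots$. Let
$\gamma,\epsilon\in\F_q[m]$ be the coefficients of $x^{n-2}$ and $x^{n-6}$ in
$A$. Since $D_{n-5}$ has no terms of odd degree, we obtain
$\Delta\gamma=\delta a$ and $\Delta\epsilon=\delta a^3$, so that
\begin{equation}\label{cubic}
\delta^2\,\Delta\epsilon=(\Delta\gamma)^3.
\end{equation}
If $\phi\in\F_q[m]$ has nonzero derivative then $\Delta\phi$ is squarefree,
because a repeated factor would divide $d\phi/dm$ and so lie in $\F_q[m]$.
Hence $\delta$ is squarefree, all irreducible factors of $\Delta\gamma$ have
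the same multiplicity $2^i$, and all irreducible factors of $\Delta\epsilon$
have the same multiplicity $2^j$. The factor $m-\bar m$ in \eqref{cubic} shows
that $2+2^j=3\cdot2^i$, and $i\ge1$ because $a_0=0$. So $i=1$ and $j=2$. Now
\eqref{cubic} forces $\delta$ and $\Delta\gamma$ to have the same irreducible
factors. Therefore $a/\delta=\Delta\gamma/\delta^2$ lies in $\F_q^*$, and after
scaling $x$ we have $a=\delta$. This proves \eqref{shape} for $p=2$.

\subsection{The polynomials with these parameters}
We can now treat all characteristics together. Put
\[
(\theta,z,P):=
\begin{cases}
(2,\ \sqrt{x+\mu},\ \delta/4)&\text{if $p$ is odd,}\\
(1,\ x,\ \delta)&\text{if $p=2$.}
\end{cases}
\]
Choose $U,V$ with $U+V=z$ and $UV=P$, and put $H_j:=U^j+V^j=D_j(z,P)$. By
\eqref{shape} and Lemma~\ref{phi},
\[
D_k(x-b,a)=H_{\theta k}\qquad\text{and}\qquad
\Delta\Phi_\sigma(\mu,x)=\theta P\,H_{\sigma-1}.
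\]
The derivation $\partial$ extends to the separable extension $L(U,V)$ of
$L(x)$. Since $(U-V)^2$ equals $x+\bar\mu$ for odd $p$, and $U-V=x$ for $p=2$,
we have $\partial U=\partial V=\partial P/z$. Hence
$z\,\partial H_j=j\,\partial P\,H_{j-1}$.

Call $C\in\F_q[m,x]$ \textit{admissible} if $\Delta C\in L[h]$. We claim that
every admissible polynomial is, up to a separated polynomial, an $\F_q$-linear
combination of the polynomials $\Phi_{\sigma/\tau}(\mu,x)^\tau$, where
$\sigma>\tau\ge1$ are powers of $p$ with $\sigma\equiv\tau\pmod{\theta\ell}$.

We argue by induction on $\deg_x\Delta C$. If this degree is not positive then
$C$ is separated. In general, write
\[
\Delta C=e_0+\sum_{j>0,\ \theta\ell\mid j}e_jH_j.
\]
Since $a,b\in\F_q[m,\bar m]$, each $e_j$ is a polynomial which vanishes at
$\bar m=m$ and satisfies $\bar e_j=-e_j$. We compute
\[
z\,\partial C=\partial e_0\,H_1+\sum_j\Bigl(\partial e_j\,H_{j+1}
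+\bigl(P\,\partial e_j+je_j\,\partial P\bigr)H_{j-1}\Bigr).
\]
The left side lies in $\F_q(m)[z]$. By Lemma~\ref{lucas} it equals
$\sum g_iz^i=\sum g_iH_i$, where $g_i\in\F_q(m)$ is zero unless $i$ is a power
of $p$. Therefore, for each positive multiple $j$ of $\theta\ell$,
\[
\partial e_j=g_{j+1}\qquad\text{and}\qquad
Pg_{j+1}+je_j\,\partial P=g_{j-1}.
\]
Setting $\bar m=m$ shows that $g_{j-1}=0$, so $je_j=-\delta g_{j+1}$.

If $p\nmid j$ then $e_j/\delta$ is a symmetric element of $\F_q(m)$. It is
therefore constant, and it is zero unless $j+1$ is a power of $p$. By
subtracting from $C$ a linear combination of admissible polynomials
$\Phi_{j+1}(\mu,x)$, we may thus assume that $e_j=0$ whenever $p\nmid j$. This
does not increase $\deg_x\Delta C$. For the remaining $j$ we have $H_j'=0$,
$\partial H_j=0$ and $\partial e_j=g_{j+1}=0$. So $(\Delta C)'=0$, and
$\partial C$ is independent of $x$. After subtracting a separated polynomial to
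make $C(m,0)=C(0,x)=0$, both partial derivatives of $C$ vanish. Hence $C=C_1^p$
with $C_1\in\F_q[m,x]$. Since $D_k^p=D_{pk}$ and $\ell\ne p$, the polynomial
$C_1$ is admissible. The claim now follows by induction.

\subsection{Only one term occurs}
Up to a separated polynomial, we now have
\begin{equation}\label{sum}
A=\sum_{(\sigma,\tau)\in I}\lambda_{\sigma,\tau}\,\Phi_{\sigma/\tau}(\mu,x)^\tau,
\qquad\lambda_{\sigma,\tau}\in\F_q^*,
\end{equation}
for some set $I$ of pairs as above. By \eqref{diff}, $\mu$ permutes $\F_q$. So
we can specialize $(m,\bar m)$ to a point of $\F_q^2$ where $\delta=1$. After
translating $x$, we find that
\[
F(x):=\sum_{(\sigma,\tau)\in I}\kappa_{\sigma,\tau}\,D_{(\sigma-\tau)/\theta}(x,\alpha)
\]
permutes $\F_q$, for certain $\alpha,\kappa_{\sigma,\tau}\in\F_q^*$. Distinct
pairs have distinct differences $\sigma-\tau$. Since $p\nmid n$, the largest
difference comes from a pair $(p^s,1)$. Thus $n=(p^s-1)/\theta$, and every pair
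in $I$ has $\sigma\le p^s$.

Let $e$ be the greatest common divisor of the numbers $(\sigma-\tau)/\theta$,
so that $\ell\mid e\mid n$, and put $N:=n/e$. Then $F$ is a constant times
$G(D_e(x,\alpha))$, where $G$ is a monic permutation polynomial of degree $N$.
This $G$ is a linear combination of the $D_k(x,\alpha^e)$, with indices
$k=(\sigma-\tau)/(\theta e)$ whose greatest common divisor is $1$.

Let $\eta>1$ be the least power of $p$ which is congruent to $1$ modulo
$\theta e$, and put $t:=(\eta-1)/(\theta e)$. Then $\eta\ge8$, and each
$\sigma/\tau$ is a power of $\eta$. Also $N=t(p^s-1)/(\eta-1)$, so $t$ is odd.
If $\sigma=p^s$ then $N-k$ is $0$, or $t$, or at least $t(\eta+1)$. If
$\sigma<p^s$ then $k<N/p$.

Suppose that $N>1$. By Proposition~\ref{schur}, $G$ is a polynomial in
$D_{\ell_1}(x-b_1,a_1)$, where $b_1,a_1$ are the parameters of $G$, and
$\ell_1\ge5$ if $a_1\ne0$. If neither $N-1$ nor $N-2$ is an index, then
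$(b_1,a_1)=(0,\alpha^e)$ and $\ell_1$ divides every index, which is false. So
one of these two numbers is an index.

If it comes from a pair with $\sigma<p^s$, then $N-2<N/p$, so $p=2$, $N=3$ and
$k=1$. Then $3(\sigma-\tau)=2^s-1$, which forces $\tau=1$ and $\sigma=2$. This
gives $e=1$, which is false. Hence $t=1$, and $N-1$ is an index. In this case
$N\equiv1\pmod\eta$, so $N\ge9$, and $p$ divides $N-1$, $\binom N2$ and
$\binom N3$. All indices other than $N$ and $N-1$ are less than $N-3$.
Therefore, for some $\gamma\in\F_q^*$,
\begin{align*}
G&=x^N+\gamma x^{N-1}-\alpha^ex^{N-2}+0\cdot x^{N-3}+\cdots,\\
D_N(x-b_1,a_1)&=x^N-b_1x^{N-1}-a_1x^{N-2}-a_1b_1x^{N-3}+\cdots.
\end{align*}
These polynomials differ in degree at most $N-\ell_1$. So $b_1=-\gamma$ and
$a_1=\alpha^e$ are nonzero. But then $\ell_1\ge5$, and the coefficient of
$x^{N-3}$ gives $a_1b_1=0$. This contradiction shows that $N=1$.

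Thus \eqref{sum} consists of the single term $\lambda\Phi_{p^s}(\mu,x)$, and
$D_n(x,\alpha)$ permutes $\F_q$. By Dickson's criterion, $n=(p^s-1)/\theta$ is
coprime to $p^{2r}-1$. Both numbers are divisible by
$(p^{\gcd(s,2r)}-1)/\theta$, so $p\le3$ and $\gcd(s,2r)=1$. Finally, $1<s<r$
because $1<n\le d$. Hence $\Phi_{p^s}$ is \eqref{cm} or \eqref{dm}, and
Theorem~\ref{main} is proved.


\end{document}
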